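# A short proof of asymptotic stability for the relativistic Vlasov–Maxwell–Landau system in a bounded domain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dong, Guo and Yastrzhembskiy proved that the Jüttner equilibrium is asymptotically stable in a bounded domain with a specularly reflecting, perfectly conducting wall. Much of their proof compensates for a loss of two time derivatives in the estimate of the densities. We show that this loss does not occur. A single linear estimate, applied to each time derivative, then proves their theorem, with stronger dissipation and faster decay. No velocity averaging, kinetic trace estimate or Lamé system is needed.

## 1. Introduction

**Known results.** Strain and Guo [SG] proved stability for this system on the torus. In bounded domains with specular reflection, the Landau equation was treated in [GHJO] and the Vlasov–Poisson–Landau system in [DGO]. For the full system with a perfectly conducting wall, Dong, Guo, Ouyang and Yastrzhembskiy [DGOY] proved local well-posedness. Dong, Guo and Yastrzhembskiy [DGY, Theorems 3.1 and 3.2] then proved global existence and decay. To my knowledge, theirs is the only proof.

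The boundary conditions allow differentiation in time only. With $m$ time derivatives in the energy, [DGY] obtains time-integrated control of the densities up to order $m-2$, of $B$ up to order $m-3$, and of $E$ up to order $m-4$. This is too little to estimate the top-order Lorentz terms directly. The gap is closed there by a $W^{1,3}$ estimate for velocity averages. That estimate requires fractional hypoelliptic regularity with a discontinuous drift, Hölder estimates for the collision coefficients, and an averaging lemma.

**What is new.** Proposition 4.3 controls the whole distribution function with no loss of derivatives, and hence the fields with a loss of one. It rests on three observations.

1. Temperature and bulk velocity form a vector field on space-time whose symmetric gradient is microscopic. One Korn inequality in $\mathbb R^4$ controls both.
2. To control the densities, it suffices to control the vector potential in $L^2$, rather than $E$.
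3. There is an operator close to the identity in $L^2$ that maps $H^1$ into $H^1_0$. It turns the natural multiplier for the vector potential into an admissible test function, so no boundary term appears.

Section 4 and a direct product estimate replace §§5–10 of [DGY] and their supporting appendices. The decay exponent at order $n$ improves from $(m-4)/n$ to $m-n$.

**What is used.** Like [DGY], we quote the local-in-time and stationary theory of [DGOY] and classical inequalities. All are stated in §3.1, and none concerns long times. We use no result proved in [DGY]. We also prove the weighted estimate and the regularity bootstrap, for which [DGY] refers to arguments inside [DGOY].

**Credit for methods.** The functionals and the bootstrap scheme come from [DGOY, DGY]. The macroscopic equations come from [G, SG], and elliptic test functions from [EGKM]. A vector potential also appears in [DGY], combined with a trace estimate. Spatial Korn inequalities are used for specular reflection in [DV, BCMT, CK]. Functional inequalities on time slabs are used for hypocoercivity in [AAMN, DHHM].

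## 2. Setting and theorem

Let $\Omega\subset\mathbb R^3$ be a bounded $C^{1,1}$ domain with connected boundary and outer normal $\nu$. As in [DGY], we assume that $\Omega$ becomes simply connected after removing finitely many disjoint regular cuts $\Sigma_i$ [AS, Hypothesis 1.1].

Let $\mathcal R$ be the space of fields $b_*+\omega\times x$ tangent to $\partial\Omega$. The flow of such a field preserves $\Omega$ and fixes its centroid. So the nonzero elements of $\mathcal R$ are exactly the infinitesimal rotations about axes of symmetry.

### The equations

The two species have masses $m_\pm$ and charges $\pm e_\pm$. Functions of $p$ are pairs $g=(g^+,g^-)$, multiplied componentwise, and $\langle g,f\rangle=\sum_\pm\int g^\pm f^\pm dp$. Put $\langle p\rangle=(1+|p|^2)^{1/2}$ and
$$e=(e_+,-e_-),\quad p_0^\pm=(m_\pm^2+|p|^2)^{1/2},\quad v=p/p_0,\quad \mu=\sqrt J .$$
Here $J^\pm$ is the multiple of $\exp(-\beta p_0^\pm)$ with $e_\pm\int J^\pm dp=1$, and $\beta>0$ is the inverse temperature. Write $\mu_+=(\mu^+,0)$ and $\mu_-=(0,\mu^-)$.

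The collision kernel between species $\alpha,\alpha'$ is $\Phi^{\alpha\alpha'}(p,q)=c_{\alpha\alpha'}\Phi_0(p/m_\alpha,q/m_{\alpha'})$, where $c_{\alpha\alpha'}=c_{\alpha'\alpha}>0$ and
$$\Phi_0=\frac{\tau^2\,\mathsf S}{\langle p\rangle\langle q\rangle(\tau^2-1)^{3/2}},\qquad \tau=\langle p\rangle\langle q\rangle-p\cdot q,$$
$$\mathsf S=(\tau^2-1)\mathrm{Id}-(p-q)\otimes(p-q)+(\tau-1)(p\otimes q+q\otimes p).$$
Let $Dg=\mu^{-1}\nabla_p(\mu g)=(\nabla_p-\frac\beta2v)g$, and define
$$\sigma[f]^\alpha=\sum_{\alpha'}\int\Phi^{\alpha\alpha'}(\mu f)^{\alpha'}dq,\qquad d[f]^\alpha=\sum_{\alpha'}\int\Phi^{\alpha\alpha'}\nabla_q(\mu f)^{\alpha'}dq,$$
$$\Gamma(g,f)=D\cdot(\sigma[f]Dg-d[f]g),\qquad Lg=-\Gamma(g,\mu)-\Gamma(\mu,g).$$
For $U=(f,E,B)$, set
$$N(U)g=\Gamma(g,f)-e(E+v\times B)\cdot Dg .$$

Consider the linear system
$$\partial_tf+v\cdot\nabla_xf+Lf-\beta e(v\cdot E)\mu=h,\tag{1}$$
$$\partial_tE-\operatorname{curl}B=-4\pi j,\quad \partial_tB+\operatorname{curl}E=0,\quad \operatorname{div}E=4\pi\rho,\quad \operatorname{div}B=0,\tag{2}$$
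where $\rho=\langle f,e\mu\rangle$ and $j=\langle f,ev\mu\rangle$. On $\partial\Omega$ we require $E\times\nu=0$, $B\cdot\nu=0$, and that $f$ be *specular*, meaning invariant under $p\mapsto p-2(p\cdot\nu)\nu$. The Vlasov–Maxwell–Landau system for the distribution $J+\mu f$ is (1)–(2) with $h=N(U)f$.

### Norms and functionals

We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the $L^2$ norm and pairing over $\Omega$ or $\Omega\times\mathbb R^3$. Let
$$\|g\|_{r,\lambda}=\|\langle p\rangle^\lambda g\|_{L^r(\Omega\times\mathbb R^3)},\qquad \|g\|_{Y_\lambda}=\|g\|_{2,\lambda}+\|\nabla_pg\|_{2,\lambda},$$
$$\|g\|_{S_{r,\lambda}}=\big\||g|+|v\cdot\nabla_xg|+|\nabla_pg|+|\nabla_p^2g|\big\|_{r,\lambda}.$$
Put $Y=Y_0$, let $Y'$ be its dual, and let $\|h\|_{Y'_\lambda}=\|\langle p\rangle^\lambda h\|_{Y'}$.

Fix an integer $m\ge20$ and $\Delta\in(0,\frac1{42})$. Define $r_1,\dots,r_4$ by $1/r_i=\frac12-(i-1)(\frac16-\Delta)$. Then $2=r_1<r_2<3<r_3<6$ and $r_4>14$.

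Write $U_k=(f_k,E_k,B_k)=\partial_t^kU$ and $\theta_k=2^{-k}\theta$. For $0\le n\le m$, with all sums over $k\ge0$, define
$$\mathcal E_n=\sum_{k\le n}\|U_k\|^2+\sum_{k\le n-4}\|f_k\|_{2,\theta_k}^2,$$
$$\mathcal F_n=\sum_{k\le n}\|f_k\|_Y^2+\sum_{k\le n-1}\|[E_k,B_k]\|^2+\sum_{k\le n-4}\|f_k\|_{Y_{\theta_k}}^2,$$
$$\mathcal H_n=\sum_{i=1}^4\sum_{k\le n-4-i}\|f_k\|^2_{S_{r_i,\theta_{k+2i}}}+\sum_{i=2}^3\sum_{k\le n-4-i}\|[E_k,B_k]\|^2_{W^{1,r_i}},$$
$$\mathcal I_n=\mathcal E_n+\mathcal H_n+\sum_{k\le n-1}\|[E_k,B_k]\|_{H^1}^2 .$$

### Solutions and data

Let $h\in L^2_tY'$. A *finite-energy solution* of (1)–(2) is a triple $U\in C_tL^2$ with $f\in L^2_tY$ such that:

- (1) holds weakly, including the terms at the endpoint times, against every specular $\psi\in C_tL^2\cap L^2_tY$ with $(\partial_t+v\cdot\nabla_x)\psi\in L^2$;
- (2) and its boundary conditions hold weakly. In particular, time integrals of $E$ lie in $H_0(\operatorname{curl})$.

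It is *strong* if also $\nabla_p^2f$ and $(\partial_t+v\cdot\nabla_x)f$ lie in $L^2$, $[E,B]\in C^1_tL^2$, and $[E,B](t)\in H^1$. Equivalently, it has this regularity and satisfies the equations a.e. and the boundary conditions in the trace sense [DGOY, §3].

A solution of the nonlinear system is *regular* on $[0,T]$ if $\mathcal I_m\in L^\infty(0,T)$, $\mathcal F_m\in L^1(0,T)$, and each $U_k$ with $k\le m$ is a finite-energy solution with source
$$h_k=\sum_{l=0}^k\binom kl N(U_l)f_{k-l}.$$
In that case $U_k$ is strong for $k\le m-5$, and $[E_k,B_k]$ solves (2) strongly for $k\le m-1$.

The values $U_k(0)$ are computed recursively from $U(0)$ by the differentiated equations. As in [DGOY, DGY], the data are *compatible* if:

- for $k\le m-1$, we have $f_k(0)\in Y$, and the equation defining $f_{k+1}(0)$ holds against all time-independent specular test functions;
- for $k\le m-1$, $[E_k,B_k](0)$ satisfies the divergence constraints and the boundary conditions;
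- for $k\le m-8$, $f_k(0)$ is specular in the trace sense.

As in [DGY], we assume that $\int_{\Sigma_i}B(0)\cdot\nu\,dS=0$ for every cut, and that at $t=0$
$$\begin{gathered}(f,\mu_\pm)=0,\qquad (f,p_0\mu)=-\tfrac1{8\pi}\|[E,B]\|^2,\\ (f,(R\cdot p)\mu)=-\tfrac1{4\pi}(R,E\times B)\quad\text{for all }R\in\mathcal R.\end{gathered}\tag{3}$$

**Theorem.** *For every sufficiently large $\theta$ there are $\varepsilon_*,C>0$ with the following property. Suppose the data are compatible, have zero magnetic fluxes, and satisfy (3), $\mathcal I_m(0)<\infty$ and $I_0:=\mathcal E_m(0)\le\varepsilon_*$. Then there is a global solution, regular on every $[0,T]$, with*
$$\sup_{t\ge0}\mathcal I_m(t)+\int_0^\infty(\mathcal F_m+\mathcal H_m)\,dt\le CI_0,\tag{4}$$
$$\mathcal I_n(t)\le CI_0(1+t)^{-(m-n)}\qquad(0\le n\le m).\tag{5}$$
*It is the only strong solution with these data and $\mathcal I_m\le CI_0$.*

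The functional $\mathcal I$ of [DGY] is $\mathcal I_m$, and their dissipation $\mathcal D$ is at most $C(\mathcal F_m+\mathcal H_m)$. Their assertions (ii) and (iii) follow from regularity of the solution. So the theorem contains [DGY, Theorem 3.1]. It also contains [DGY, Theorem 3.2], since $n(m-n)\ge m-1$ for $1\le n\le m-1$.

Constants in $\lesssim$ may depend on $\Omega,m,\Delta,\theta$ and the physical constants, but never on the time interval.

## 3. Preliminaries

### 3.1 Quoted results

The kinetic results below are proved in their sources with normalized physical constants, whose values play no role there. As in [DGY], we use them with general constants.

**(Q1) Collision operator** [SG, Le]. The operator $L$ is symmetric, and its kernel is spanned by $\mu_\pm$, $p_i\mu$ and $p_0\mu$. Let $P$ be the orthogonal projection onto this kernel and $g^\perp=g-Pg$. For some $c_0>0$,
$$\langle Lg,g\rangle\ge c_0\|g^\perp\|_{H^1_p}^2,\quad P\Gamma(g,g)=0,\quad \sigma[\mu]\ge c_0\mathrm{Id},\quad d[\mu]=-\beta\sigma[\mu]v .$$

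**(Q2) Div–curl theory** [ABDG, AS]. Let $V=\{w\in H_0(\operatorname{curl}):\operatorname{div}w=0\}$. Then $\|w\|_{H^1}\lesssim\|\operatorname{curl}w\|$ on $V$. Every divergence-free $L^2$ field with zero normal trace and zero fluxes lies in $\operatorname{curl}V$. If $1<r<\infty$ and either $w\times\nu=0$ or $w\cdot\nu=0$, then
$$\|w\|_{W^{1,r}}\lesssim\|w\|_{L^r}+\|\operatorname{div}w\|_{L^r}+\|\operatorname{curl}w\|_{L^r}.$$

**(Q3) Nečas' inequality** [AG, §2]. On a bounded Lipschitz domain, for $s\in\{0,-1\}$ and $w\in H^s$,
$$\|w\|_{H^s}\lesssim\|w\|_{H^{s-1}}+\|\nabla w\|_{H^{s-1}}.$$

**(Q4) Local existence** [DGOY, Theorem 3.10]. For every large $\theta$ there are $\varepsilon_0,T_0>0$ such that compatible data with $\mathcal I_m(0)<\infty$ and $\mathcal E_m(0)\le\varepsilon_0$ generate a regular solution on $[0,T_0]$ with $\mathcal I_m\le1$.

**(Q5) Energy identity** [DGOY, Proposition 5.13]. Let $\lambda\ge0$. Suppose $u\in C_tL^2\cap L^2_tY_\lambda$ has $\|u(0)\|_{2,\lambda}<\infty$ and solves $(\partial_t+v\cdot\nabla_x)u=\zeta\in L^2_tY'_\lambda$ against specular test functions. Then $\|u\|_{2,\lambda}^2$ is absolutely continuous, with derivative $2(\zeta,\langle p\rangle^{2\lambda}u)$.

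**(Q6) Embeddings** [DGOY, Corollary 5.12]. There is a weight $\gamma$, depending on the exponents, such that for specular $u$ the norm $\|u\|_{S_{r,\gamma}}$ controls:

- $\|u\|_{L^{r'}}+\|\nabla_pu\|_{L^{r''}}$, if $2\le r<6$, $0\le\frac1r-\frac1{r'}<\frac16$ and $0\le\frac1r-\frac1{r''}<\frac1{12}$;
- $\|u\|_{C^{\varkappa/3,\varkappa}_{x,p}}+\|\nabla_pu\|_{L^\infty}$, if $r>12$ and $0<\varkappa<1-12/r$.

**(Q7) Stationary estimate** [DGOY, Proposition 5.11]. Let $2\le r<\infty$ and $0<\varkappa\le1$. Let $g$ be specular, with $\|g\|_{C^{\varkappa/3,\varkappa}_{x,p}}+\|\nabla_pg\|_{L^\infty}\le K$ and $\|g\|_{L^\infty}$ sufficiently small. There is $\gamma=\gamma(r,\varkappa)$ such that every specular $u\in S_{2,0}$ solving
$$v\cdot\nabla_xu-\nabla_p\cdot(\sigma[\mu+g]\nabla_pu)=\eta$$
satisfies $\|u\|_{S_{r,0}}\le C_K(\|\eta\|_{r,\gamma}+\|u\|_{r,\gamma})$.

The cited form of (Q7) has weighted $L^2$ norms on the right. Hölder's inequality gives the form above after increasing $\gamma$ by $2$.

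Fix one $\gamma\ge2$ that works for the finitely many exponents used below. Take $\theta$ so large that (Q4) holds and $\theta_m\ge4\gamma$. Radial weights preserve specularity, so (Q6) and (Q7) may be applied to $\langle p\rangle^\lambda u$. In particular, (Q6) and $W^{1,r_3}\subset L^\infty$ give, for regular solutions at a.e. time,
$$\big\||f_l|+|\nabla_pf_l|\big\|_{\infty,\theta_{l+9}}+\|[E_l,B_l]\|_{L^\infty}\lesssim\mathcal H_m^{1/2}\qquad(l\le m-8).\tag{6}$$

### 3.2 Bounds on the coefficients

Put $|U|_r=\|f\|_{L^r}+\|\nabla_pf\|_{L^r}+\|[E,B]\|_{L^r}$.

**Lemma 3.1.** *Let $\lambda\ge0$.*

*(a) At each $x$,*
$$\|\langle p\rangle^\lambda N(U)g\|_{H^{-1}_p}\lesssim(\|f\|_{H^1_p}+|E|+|B|)\,\|\langle p\rangle^\lambda g\|_{H^1_p}.$$
*In particular, $L:Y\to Y'$ is bounded.*

*(b) The operator $N(U)$ equals $\sigma[f]:\nabla_p^2$ plus lower-order terms. Its coefficients and $\nabla_p\sigma[f]$ are bounded pointwise by a function $\Lambda$ with*
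$$\|\Lambda\|_{L^\infty}\lesssim|U|_\infty,\qquad\|\Lambda\|_{r,-2}\lesssim|U|_r\quad(2\le r<\infty).$$

*(c) For some $c_\lambda>0$,*
$$-(\Gamma(g,\mu),\langle p\rangle^{2\lambda}g)\ge c_\lambda\|g\|_{Y_\lambda}^2-C_\lambda\|g\|^2.$$

*Proof.* Let $z=|p-q|$. Write $\preceq$ and $\simeq$ for bounds up to constants and fixed powers of $\langle q\rangle$. We have
$$\tau-1=\frac{z^2+|p\times q|^2}{\langle p\rangle\langle q\rangle+1+p\cdot q}=\frac{z^2-(\langle p\rangle-\langle q\rangle)^2}2,\qquad \nabla_p\tau=\langle q\rangle\Big(\frac p{\langle p\rangle}-\frac q{\langle q\rangle}\Big).$$
For $z\le1$ these give $\langle p\rangle\simeq\tau\simeq1$, $\tau-1\simeq z^2$ and $|\nabla_p\tau|\preceq z$. For $z\ge1$, using also $\tau\le2\langle p\rangle\langle q\rangle$, they give $\langle p\rangle\simeq\tau\simeq\tau-1\simeq z$ and $|\nabla_p\tau|\preceq1$.

In both cases $|\mathsf S|\preceq z^2$ and $|\nabla_p\mathsf S|\preceq z$. The scalar factor in $\Phi_0$ is $\preceq z^{-2}+z^{-3}$, and its logarithmic gradient is $\preceq z^{-1}$. Hence
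$$|\Phi_0|\preceq1+z^{-1},\qquad|\nabla_p\Phi_0|\preceq1+z^{-2}.$$

Since $z^{-1}$ is locally square integrable, $|\sigma[f]|+|d[f]|\lesssim\|f\|_{H^1_p}$. This proves (a).

For (b), take
$$\Lambda=C(|E|+|B|)+C\sum_{\alpha,\alpha'}\int\Big(1+\Big|\frac p{m_\alpha}-\frac q{m_{\alpha'}}\Big|^{-2}\Big)\big(\mu^{1/2}(|f|+|\nabla_qf|)\big)^{\alpha'}dq .$$
Split $1+z^{-2}\le2+z^{-2}1_{z<1}$. Apply Hölder's inequality to the first part and Young's convolution inequality to the second, and note that $\langle p\rangle^{-2}\in L^r$.

For (c), let $D^+=\nabla_p+\frac\beta2v$, $u=\langle p\rangle^\lambda g$ and $\xi=\lambda p/\langle p\rangle^2$. By (Q1), $\Gamma(g,\mu)=D\cdot(\sigma[\mu]D^+g)$. The left side of (c) therefore equals
$$\iint\sigma[\mu](D^+u-\xi u)\cdot(D^+u+\xi u)\ \ge\ c_0\iint\Big[|\nabla_pu|^2+\Big(\frac{\beta^2}4|v|^2-\frac\beta2\operatorname{div}_pv-C|\xi|^2\Big)u^2\Big].$$
The coefficient of $u^2$ is bounded and tends to $\beta^2/4$ as $|p|\to\infty$. This proves (c). ∎

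## 4. The linear estimate

### 4.1 Two lemmas

**Lemma 4.1.** *There is a linear operator $\Theta$ on $L^2(\Omega)$ with $\|\Theta u-u\|\le\frac12\|u\|$ that maps $H^1(\Omega)$ boundedly into $H^1_0(\Omega)$.*

*Proof.* Cover $\partial\Omega$ by finitely many graph charts, in each of which $\Omega$ becomes $\{|y'|<\delta,\ 0<y_3<\delta\}$. Take smooth cutoffs $\zeta_i$ supported in these charts with $\sum\zeta_i=1$ on $\partial\Omega$. For $K\ge1$, define in the $i$-th chart
$$\Theta_iu(y',y_3)=(\zeta_iu)(y',Ky_3),$$
extended by zero. Then $\Theta_i$ is bounded on $H^1$, and $\Theta_iu$ has the same trace as $\zeta_iu$. Also $\|\Theta_iu\|\le CK^{-1/2}\|u\|$, with $C$ independent of $K$. Take $\Theta=\mathrm{Id}-\sum_i\Theta_i$ with $K$ large. ∎

Let $Q=(0,1)\times\Omega\subset\mathbb R^4$. For $u:Q\to\mathbb R^4$, put $\Xi_{ij}(u)=\frac12(\partial_iu_j+\partial_ju_i)$, with $t$ as the zeroth coordinate.

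**Lemma 4.2 (weak Korn inequality).** *Let $\mathfrak n$ be a continuous seminorm on $L^2(Q;\mathbb R^4)$ that is a norm on $\ker\Xi$. Then*
$$\|u\|_{L^2(Q)}\lesssim\|\Xi(u)\|_{H^{-1}(Q)}+\mathfrak n(u).$$

*Proof.* Apply (Q3) to $u$ and to $\nabla u$, and use $\partial_j\partial_ku_i=\partial_j\Xi_{ik}+\partial_k\Xi_{ij}-\partial_i\Xi_{jk}$. This gives
$$\|u\|_{L^2}\lesssim\|u\|_{H^{-1}}+\|\nabla^2u\|_{H^{-2}}\lesssim\|u\|_{H^{-1}}+\|\Xi(u)\|_{H^{-1}}.$$
If the lemma failed, there would be a sequence of unit vectors in $L^2$ along which $\|\Xi(u)\|_{H^{-1}}+\mathfrak n(u)\to0$. A subsequence converges in $H^{-1}$ by compactness, hence in $L^2$ by the last inequality. Its limit is a unit vector in $\ker\Xi$ on which $\mathfrak n$ vanishes, a contradiction. ∎

### 4.2 Potentials

Let $U$ be a finite-energy solution of (1)–(2) on $I=[t_1,t_2]$ with $B(t_1)\in\operatorname{curl}V$. Let $\phi\in H^1_0(\Omega)$ solve $-\Delta_x\phi=4\pi\rho$. Choose $A(t_1)\in V$ with curl $B(t_1)$, and set
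$$A(t)=A(t_1)-\int_{t_1}^t(E+\nabla\phi).$$
By (2), $A(t)\in V$ and $\operatorname{curl}A(t)=B(t)$.

By (Q2) and the Lax–Milgram lemma, there is a bounded operator $G:L^2\to V$ with
$$(\operatorname{curl}Gu,\operatorname{curl}w)=(u,w)\qquad\text{for all }w\in V.$$
Put $Z=GE$. Testing the first equation of (2) with $w\in V$ gives the second of the identities
$$\partial_tA=-E-\nabla\phi,\qquad\partial_tZ=A-4\pi Gj.\tag{7}$$
We also have $\|A\|+\|Z\|_{H^1}\lesssim\|U\|$.

Finally, define
$$\Pi(f)=|(f,p_0\mu)|+\sup_{R\in\mathcal R,\ \|R\|\le1}|(f,(R\cdot p)\mu)|.$$

### 4.3 Dissipation without loss

**Proposition 4.3.** *If, in addition, $(f,\mu_\pm)=0$ on $I$, then*
$$\sup_I\|U\|^2+\int_I\big(\|f\|_Y^2+\|A\|^2+\|Z\|_{H^1}^2\big)\lesssim\|U(t_1)\|^2+\int_I\big(\|h\|_{Y'}^2+\Pi(f)^2\big).$$

*Proof.* Let $\chi=(p_0-\bar p_0)\mu$, where the constants $\bar p_0^\pm$ are chosen so that $\chi\perp\mu_\pm$. Put $a_\pm=\langle f,\mu_\pm\rangle$ and decompose orthogonally:
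$$f=e_+a_+\mu_++e_-a_-\mu_-+g,\qquad g=(b\cdot p)\mu+c\chi+f^\perp.$$
Then $\rho=e_+a_+-e_-a_-$, and $j=\langle g,ev\mu\rangle$ by parity. Set
$$M^2=\sup_I\|U\|^2+\int_I\big(\|f^\perp\|_Y^2+\|h\|_{Y'}^2+\Pi(f)^2\big),$$
$$\mathsf a^2=\int_I(\|a_+\|^2+\|a_-\|^2),\qquad\mathsf A^2=\int_I\|A\|^2,\qquad\mathsf Z^2=\int_I\|Z\|_{H^1}^2.$$

**Step 1: bulk velocity and temperature.** Consider a subinterval of $I$ of length one, translated to $(0,1)$. Let
$$\delta^2=\int_0^1\big(\|f^\perp\|_Y^2+\|h\|_{Y'}^2+\Pi(f)^2\big).$$
With $\tilde a=e_+a_+-\bar p_0^+c$, the $+$ component of (1) reads
$$\begin{aligned}&\big[\partial_t\tilde a+v\cdot(\nabla\tilde a-\beta e_+E)+p_0\,\partial_tc+p\cdot(\partial_tb+\nabla c)+\textstyle\sum_{i,j}p_iv_j\partial_jb_i\big]\mu\\&\qquad=h-Lf^\perp-(\partial_t+v\cdot\nabla_x)f^\perp .\end{aligned}$$

The fourteen functions $1,\ v_i,\ p_0,\ p_i,\ p_iv_j$ $(i\le j)$ are linearly independent. To see this, multiply a linear relation by $p_0$. Since $p_0$ is not a rational function of $p$, the relation splits into one among $p_0,\ p_0p_i$ and one among $p_i,\ m_+^2+|p|^2,\ p_ip_j$. Both are trivial, because $m_+>0$.

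We can therefore isolate each coefficient by pairing with a function in $C_c^\infty(\mathbb R^3_p)$. The last ten coefficients are constant multiples of the entries of $\Xi(c,b)$. Hence
$$\|\Xi(c,b)\|_{H^{-1}(Q)}\lesssim\delta .$$

Let $\kappa_1=\langle\chi,\chi\rangle$ and $\kappa_2=\langle p_1\mu,v_1\chi\rangle$. Since $vJ=-\beta^{-1}\nabla_pJ$, integration by parts gives $\kappa_2=\beta^{-1}\langle p_1\mu,v_1\mu\rangle>0$. Define
$$\mathfrak n(c,b)=\sup_\varphi\Big|\int_Q(\kappa_1c\,\partial_t\varphi+\kappa_2b\cdot\nabla\varphi)\Big|+\Big|\int_Qc\Big|+\sup_{R\in\mathcal R,\ \|R\|\le1}\Big|\int_Qb\cdot R\Big|,$$
where $\varphi\in C_c^\infty((0,1)\times\mathbb R^3)$ and $\|\varphi\|_{H^1(Q)}\le1$. Note that $\varphi$ need not vanish on $\partial\Omega$.

Test (1) with the specular function $\varphi\chi$. The terms with $E$ and $L$ vanish, so the first term of $\mathfrak n$ is $\lesssim\delta$. The other two are $\lesssim\delta$ by the definition of $\Pi$ and the condition $\int_\Omega a_\pm=0$.

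It remains to check that $\mathfrak n$ is a norm on $\ker\Xi$. This kernel consists of the rigid motions
$$c=c_*+\xi\cdot x,\qquad b=b_*+\omega\times x-t\xi .$$
They satisfy $\partial_tc=\operatorname{div}b=0$. So if the first term of $\mathfrak n$ vanishes, then $b\cdot\nu=0$ on $(0,1)\times\partial\Omega$. This forces $\xi\cdot\nu\equiv0$, hence $\xi=0$ and $b\in\mathcal R$. If the other two terms also vanish, then $c=b=0$.

Lemma 4.2 now gives $\|(c,b)\|_{L^2(Q)}\lesssim\delta$. Sum over disjoint unit intervals, and bound the contribution of the remaining piece, of length less than one, by $C\sup_I\|f\|^2$. We obtain
$$\int_I\big(\|g\|_Y^2+\|j\|^2\big)\lesssim M^2.\tag{8}$$

**Step 2: momentum balance.** Let $w\in H^1(I\times\Omega;\mathbb R^3)$ with $w\cdot\nu=0$. Then $\psi=(w\cdot p)\mu_\pm$ is an admissible test function. Since $\langle p_i\mu_\pm,v_j\mu_\pm\rangle=\delta_{ij}/(\beta e_\pm)$, equation (1) gives
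$$\int_I\big[\beta^{-1}(a_\pm,\operatorname{div}w)\pm(E,w)\big]=(f,\psi)\Big|_{t_1}^{t_2}-\int_I(g,\partial_t\psi+v\cdot\nabla_x\psi)+\int_I(Lg-h,\psi).$$
By (8),
$$\Big|\int_I\big[\beta^{-1}(a_\pm,\operatorname{div}w)\pm(E,w)\big]\Big|\lesssim M\Big(\sup_I\|w\|+\|w\|_{H^1(I\times\Omega)}\Big).\tag{9}$$

**Step 3: the densities.** Since $\int_\Omega a_\pm=0$, the Neumann problem yields gradient fields $w_\pm$ with
$$\operatorname{div}w_\pm=a_\pm,\qquad w_\pm\cdot\nu=0,\qquad\|w_\pm\|_{H^1}\lesssim\|a_\pm\|.$$
For $\varphi\in H^1(\Omega)$ of mean zero, testing (1) with $\varphi\mu_\pm$ gives
$$-\frac d{dt}(w_\pm,\nabla\varphi)=\frac d{dt}(a_\pm,\varphi)=(g,(v\cdot\nabla\varphi)\mu_\pm)+(h,\varphi\mu_\pm).$$
As $w_\pm$ is a gradient, Poincaré's inequality implies $\|\partial_tw_\pm\|\lesssim\|g\|+\|h\|_{Y'}$.

Apply (9) to $w_\pm$, multiply by $e_\pm$, and add. With $w=e_+w_+-e_-w_-$, this gives
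$$\beta^{-1}\sum_\pm e_\pm\int_I\|a_\pm\|^2+\int_I(E,w)\le CM(M+\mathsf a).$$
Since $\operatorname{div}w=\rho$ and $\phi\in H_0^1$, (7) gives
$$(E,w)=\frac1{4\pi}\|\nabla\phi\|^2-\frac d{dt}(A,w)+(A,\partial_tw).$$
The first term is nonnegative. Therefore
$$\mathsf a^2\lesssim M(M+\mathsf a+\mathsf A).\tag{10}$$

**Step 4: the potentials.** We have $(\nabla\phi,Z)=0$ and $(E,Z)=\|\operatorname{curl}Z\|^2$. So (7) gives
$$\frac d{dt}(A,Z)=\|A\|^2-\|\operatorname{curl}Z\|^2-4\pi(A,Gj).$$
Integrating over $I$ and using (Q2) and (8), we get
$$\mathsf Z\lesssim M+\mathsf A.\tag{11}$$

Now apply $\Theta$ componentwise. Again by (7),
$$\frac d{dt}(A,\Theta Z)=(A,\Theta A)-4\pi(A,\Theta Gj)-(\nabla\phi,\Theta Z)-(E,\Theta Z).$$
Here $(A,\Theta A)\ge\frac12\|A\|^2$ and $\|\nabla\phi\|\lesssim\|a_+\|+\|a_-\|$.

The field $\Theta Z$ vanishes on $\partial\Omega$, so it is admissible in (9). By (7), its norm in $H^1(I\times\Omega)$ is $\lesssim M+\mathsf A+\mathsf Z$. Thus (9) bounds $\int_I(E,\Theta Z)$, and integration over $I$ yields
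$$\mathsf A^2\lesssim(M+\mathsf a)(M+\mathsf A+\mathsf Z).\tag{12}$$

**Step 5: conclusion.** By (11) and (12), $\mathsf A\lesssim M+\mathsf a$. Then (10) gives $\mathsf a^2\lesssim M(M+\mathsf a)$, so $\mathsf a\lesssim M$. Together with (8),
$$\|f\|_{L^2(I;Y)}+\mathsf A+\mathsf Z\lesssim M.\tag{13}$$

By (Q5) and the energy identity for (2),
$$\frac12\frac d{dt}\Big(\|f\|^2+\frac\beta{4\pi}\|[E,B]\|^2\Big)+(Lf,f)=(h,f).\tag{14}$$
Combining (Q1), (13) and (14),
$$M^2\lesssim\|U(t_1)\|^2+\int_I\big(\|h\|_{Y'}^2+\Pi(f)^2\big)+M\|h\|_{L^2(I;Y')}.$$
Young's inequality absorbs the last term, and (13) finishes the proof. ∎

## 5. Higher regularity at a fixed time

**Lemma 5.1.** *There is $\varepsilon_1>0$ such that every regular solution with $\mathcal I_m\le1$ and $\mathcal E_m\le\varepsilon_1$ satisfies, at a.e. time and for all $n\le m$,*
$$\mathcal I_n\lesssim\mathcal E_n,\qquad\mathcal H_n\lesssim\mathcal F_n .$$

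*Proof.* By (Q2) and (2),
$$\|[E_k,B_k]\|_{W^{1,r}}\lesssim\|[E_k,B_k]\|_{L^r}+\|[E_{k+1},B_{k+1}]\|_{L^r}+\|f_k\|_{L^r}.\tag{15}$$
With $r=2$, this bounds the $H^1$ terms of $\mathcal I_n$ by $C\mathcal E_n$. It remains to show that $\mathcal H_n\lesssim\mathsf W^2$, where
$$\mathsf W^2=\sum_{k\le n-4}\big(\|f_k\|^2_{2,\theta_k}+\|[E_k,B_k]\|^2\big)\le\min(\mathcal E_n,\mathcal F_n).$$
By (15), the $H^1$ norms of $[E_k,B_k]$, and hence their $L^6$ norms, are $\lesssim\mathsf W$ for $k\le n-5$.

By (Q6), $f$ is bounded in a Hölder norm and $\nabla_pf$ is bounded. Since $\|f\|^2\le\varepsilon_1$, the norm $\|f\|_{L^\infty}$ is small when $\varepsilon_1$ is small. So (Q7) applies with $g=f$.

Let $\mathsf H_{i,k}=\|f_k\|_{S_{r_i,\theta_{k+2i}}}$, which is finite for $k\le n-4-i$. We prove $\mathsf H_{i,k}\lesssim\mathsf W$ by induction on $i$ and, for fixed $i$, on $k$. Put
$$r=r_i,\qquad\lambda=\theta_{k+2i}\ge4\gamma,\qquad 1/\bar r=1/r-1/r_4 .$$

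*Lower-order norms.* First,
$$\|f_k\|_{r,\lambda+2\gamma}+\|f_{k+1}\|_{r,\lambda+2\gamma}\lesssim\mathsf W.\tag{16}$$
For $i=1$ this follows from the definition of $\mathsf W$. For $i\ge2$, the induction hypothesis bounds both functions in $S_{r_{i-1},2\lambda}$, and (Q6) applies because $2\lambda\ge\lambda+3\gamma$.

For $i=2,3$, (15) and (16) give $\|[E_k,B_k]\|_{W^{1,r_i}}\lesssim\mathsf W$. These are the field terms of $\mathcal H_n$. By Sobolev embedding, using $W^{1,r_3}\subset L^\infty$ when $i=4$, we get $\|[E_k,B_k]\|_{L^{\bar r}}\lesssim\mathsf W$ for every $i$.

On unit cubes in $p$, use $\|\nabla u\|_{L^r}\lesssim\delta\|\nabla^2u\|_{L^r}+\delta^{-1}\|u\|_{L^r}$, with $\delta$ a small multiple of the value of $\langle p\rangle^{-\gamma}$ at the centre. Summing over the cubes and using (16), we obtain for every $\epsilon>0$
$$\|\nabla_pf_k\|_{r,\lambda+\gamma}+|U_k|_r\le\epsilon\mathsf H_{i,k}+C_\epsilon\mathsf W.\tag{17}$$
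If $i\le3$, then (Q6) bounds $f_k$ and $\nabla_pf_k$ by $C\mathsf H_{i,k}$ in $L^{r''}$ for some $r''>\bar r$, because $r_4>12$. Interpolating with (17) gives
$$|U_k|_{\bar r}\le\epsilon\mathsf H_{i,k}+C_\epsilon\mathsf W\qquad(i\le3).\tag{18}$$
For $l<k$, the same bound and the induction hypothesis give $|U_l|_{\bar r}\lesssim\mathsf W$.

*The equation.* Let $\bar U=(\mu,0,0)$. Since $D\mu=-\beta v\mu$,
$$-Lf_k+\beta e(v\cdot E_k)\mu=N(\bar U)f_k+N(U_k)\mu.\tag{19}$$
So at a.e. time $f_k$ solves the equation in (Q7), with $g=f$ and
$$\begin{aligned}\eta={}&-f_{k+1}+N(U_k)\mu+\big[N(\bar U+U)f_k-\nabla_p\cdot(\sigma[\mu+f]\nabla_pf_k)\big]\\&+\sum_{l=1}^k\binom klN(U_l)f_{k-l}.\end{aligned}$$
Apply (Q7) to $\langle p\rangle^\lambda f_k$. The commutator with the weight has first order, so
$$\mathsf H_{i,k}\lesssim\|\eta\|_{r,\lambda+\gamma}+\big\||f_k|+|\nabla_pf_k|\big\|_{r,\lambda+\gamma}.$$

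By Lemma 3.1(b), the bracket in $\eta$ is a first-order expression in $f_k$ with bounded coefficients, and $\|N(U_k)\mu\|_{r,\lambda+\gamma}\lesssim|U_k|_r$. Thus (16) and (17) control everything except the sum. Its terms fall into two cases.

- If $l\le m-8$, the coefficients of $N(U_l)$ are bounded, by (6). The term is $\lesssim\mathsf H_{i,k-l}\lesssim\mathsf W$.
- If $l\ge m-7$, then $i\le3$, $k-l\le2$ and $\lambda+\gamma+2\le\theta_{k-l+8}$. By Lemma 3.1(b) and Hölder's inequality, the term is $\lesssim|U_l|_{\bar r}\,\mathcal H_m^{1/2}\le|U_l|_{\bar r}$. This is controlled by (18) and the sentence following it.

Altogether $\mathsf H_{i,k}\le C\epsilon\mathsf H_{i,k}+C_\epsilon\mathsf W$. Taking $\epsilon$ small completes the induction. ∎

## 6. Proof of the theorem

Until §6.4, $U$ is a regular solution on $[0,T]$ whose data satisfy (3) and the flux condition.

### 6.1 Conservation laws

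Test (1) with the specular functions $\mu_\pm$, $p_0\mu$ and $(R\cdot p)\mu$ for $R\in\mathcal R$. They lie in $\ker L$ and are annihilated by $v\cdot\nabla_x$. Using (Q1) and $\langle e\mu,\mu\rangle=0$, we find
$$\frac d{dt}(f,\mu_\pm)=0,\quad\frac d{dt}(f,p_0\mu)=(E,j),\quad\frac d{dt}(f,(R\cdot p)\mu)=(R,\rho E+j\times B).$$
Maxwell's equations give $\frac d{dt}\|[E,B]\|^2=-8\pi(E,j)$ and
$$\partial_t(E\times B)=\operatorname{div}\mathsf T-4\pi(\rho E+j\times B),\qquad\mathsf T=E\otimes E+B\otimes B-\tfrac12(|E|^2+|B|^2)\mathrm{Id}.$$
The matrix $\mathsf T$ is symmetric and $\nabla R$ is skew. On $\partial\Omega$, $\mathsf T\nu$ is parallel to $\nu$ and $R$ is tangent. Hence $(R,\operatorname{div}\mathsf T)=0$.

So (3) holds at all times. Differentiating it in time gives
$$(f_k,\mu_\pm)=0,\qquad\Pi(f_k)\lesssim\sum_{l\le k}\|[E_l,B_l]\|\,\|[E_{k-l},B_{k-l}]\|.\tag{20}$$

### 6.2 The nonlinear terms

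We claim that, for every $n\le m$,
$$\sum_{k\le n}\big(\|h_k\|_{Y'}^2+\Pi(f_k)^2\big)+\sum_{k\le n-4}\|h_k\|^2_{Y'_{\theta_k}}\lesssim\mathcal H_m(\mathcal E_n+\mathcal F_n).\tag{21}$$
For $\Pi(f_k)$ this follows from (6) and (20), since one of the two indices is at most $m/2\le m-8$.

For $N(U_l)f_{k-l}$, use Lemma 3.1(a) with $\lambda=0$, or with $\lambda=\theta_k$ when $k\le n-4$.

- If $l\le m-8$, bound the factor containing $U_l$ in $L^\infty_x$ by (6). The other factor satisfies $\|f_{k-l}\|_{Y_\lambda}^2\le\mathcal F_n$.
- If $l\ge m-7$, then $k-l\le7$ and $\theta_{k-l+9}\ge\theta_k+2$. So (6) bounds $\langle p\rangle^\lambda f_{k-l}$ in $L^\infty_xH^1_p$. The other factor satisfies $\|f_l\|_Y^2+\|[E_l,B_l]\|^2\le\mathcal F_n+\mathcal E_n$.

This proves (21). In particular, (Q5) shows that each $\mathcal E_n$ is continuous in time.

### 6.3 The a priori estimate

**Proposition 6.1.** *There are $\varepsilon>0$ and $C_1\ge1$, independent of $T$, such that the following holds. If $\mathcal I_m\le1$ on $[0,T]$ and $\sup_{[0,T]}\mathcal E_m+\int_0^T\mathcal F_m\le\varepsilon$, then for every $I=[t_1,t_2]\subset[0,T]$ and $n\le m$,*
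$$X_n:=\sup_I\mathcal E_n+\int_I\mathcal F_n\le C_1\mathcal E_n(t_1).\tag{22}$$

*Proof.* Take $\varepsilon\le\varepsilon_1$. Lemma 5.1 gives $\operatorname{ess\,sup}\mathcal H_m+\int_0^T\mathcal H_m\lesssim\varepsilon$. Hence the integral of (21) over $I$ is $\lesssim\varepsilon X_n$.

By (Q2) and §4.2, $B(t)\in\operatorname{curl}V$ for all $t$. For $k\ge1$, the potentials of $U_k$ are, by (7),
$$A_k=-E_{k-1}-\nabla\phi_{k-1}\in V,\qquad Z_k=A_{k-1}-4\pi Gj_{k-1}.$$
Since $B_{k-1}=\operatorname{curl}A_{k-1}$, these identities give
$$\|[E_{k-1},B_{k-1}]\|\lesssim\|A_k\|+\|Z_k\|_{H^1}+\|f_{k-1}\|.$$
Apply Proposition 4.3 to $U_0,\dots,U_n$ and add. The unweighted part of $X_n$ is then $\lesssim\mathcal E_n(t_1)+\varepsilon X_n$.

For $k\le n-4$, combining (Q5), (19) and Lemma 3.1(a),(c) gives
$$\frac d{dt}\|f_k\|^2_{2,\theta_k}+c_{\theta_k}\|f_k\|^2_{Y_{\theta_k}}\le C\big(\|f_k\|_Y^2+\|[E_k,B_k]\|^2+\|h_k\|^2_{Y'_{\theta_k}}\big).$$
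The integral of the right side has just been bounded. Hence $X_n\lesssim\mathcal E_n(t_1)+\varepsilon X_n$, and we take $\varepsilon$ small. ∎

### 6.4 Global existence

Assume $C_1I_0\le\min(\varepsilon/2,\varepsilon_0)$. By (Q4), there is a regular solution with $\mathcal I_m\le1$ on $[0,T_0]$.

Suppose such a solution exists on $[0,T]$ with $T\ge T_0$. The function
$$t\mapsto\sup_{[0,t]}\mathcal E_m+\int_0^t\mathcal F_m$$
is continuous and starts at $I_0$. By Proposition 6.1 it takes no value in $(C_1I_0,\varepsilon]$. It therefore never exceeds $C_1I_0$.

For a.e. $t_*$, the state $U(t_*)$ is a compatible datum with time derivatives $U_k(t_*)$. The field and trace conditions follow from regularity. The weak conditions follow by testing the differentiated equations with $\zeta(t)\psi(x,p)$, where $\psi$ runs through a countable dense set of stationary test functions.

Choose such a $t_*\in(T-T_0/2,T)$ and restart there with (Q4). All $U_k$ with $k\le m$ match at $t_*$. The two pieces thus form a regular solution on $[0,t_*+T_0]$ with $\mathcal I_m\le1$. Each repetition gains at least $T_0/2$, so we obtain a global solution.

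Estimate (4) now follows from (22) and Lemma 5.1. The bound $\mathcal I_n\lesssim\mathcal E_n$ extends from a.e. time to every time, by continuity in $L^2$ and weak lower semicontinuity of norms.

### 6.5 Decay

By definition, $\mathcal E_{n-1}\le\mathcal F_n$. Using (22) at orders $n-1$ and $n$,
$$\frac t2\,\mathcal E_{n-1}(t)\le C_1\int_{t/2}^t\mathcal E_{n-1}\le C_1\int_{t/2}^t\mathcal F_n\le C_1^2\,\mathcal E_n(t/2).$$
Start from $\mathcal E_m\le C_1I_0$ and descend in $n$. This gives $\mathcal E_n(t)\lesssim I_0(1+t)^{-(m-n)}$, and Lemma 5.1 gives (5).

### 6.6 Uniqueness

Let $U',U''$ be strong solutions with the same data and with $\mathcal I_m\le CI_0$. Their difference $U$ solves (1)–(2) with $h=N(U')f+N(U)f''$. By Lemma 3.1(a) and the case $l=0$ of (6),
$$\|h\|_{Y'}\lesssim I_0^{1/2}(\|f\|_Y+\|U\|).$$
By (Q1), $\|f\|_Y^2\lesssim(Lf,f)+\|f\|^2$. For small $I_0$, (14) and Gronwall's inequality give $U=0$. The theorem is proved. ∎
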